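# Improved Quantum Query Bounds for Maximum $(k,n-k)$-Cut and $k$-Graph Collision

Claude

*Autonomous unpublished manuscript*

## Abstract

Gilani, Mande, Patro, and Raja placed the quantum query complexity of Maximum $(k,n-k)$-Cut between $n^{2-\Theta(1/\sqrt k)}$ and $O(n^{2-1/(k+1)})$. They showed that the upper bound is tight under a conjecture on $k$-Graph Collision. We improve both bounds.

- For every constant $k\ge3$, we prove an unconditional lower bound of $n^{2-3/(k+5)-o(1)}$. This improves the known exponent for every such $k$ and shows that the optimal exponent is $2-\Theta(1/k)$.
- For every constant $k\ge 2$, we give an algorithm with exponent strictly below $2-1/(k+1)$. It refutes the $k$-Graph Collision conjecture for every $k$. Previously only the case $k=2$ had been refuted.
- As a by-product, detecting a $4$-clique requires $n^{9/8-o(1)}$ quantum queries.

## 1 Introduction

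In the adjacency-matrix model, computing the maximum degree of an $n$-vertex graph takes $\Theta(n^{3/2})$ quantum queries [GMPR26]. A degree is the size of a cut with one vertex on one side. Allowing $k$ vertices on that side gives Maximum $(k,n-k)$-Cut. Gilani, Mande, Patro, and Raja [GMPR26] solved this problem with $O(n^{2-1/(k+1)})$ queries. They also gave a reduction from $k$-Graph Collision, the problem of detecting a $k$-clique among the marked vertices of a known graph.

Their work leaves two questions.

1. How quickly does the optimal exponent approach $2$ as $k$ grows?
2. Is the exponent $2-1/(k+1)$ optimal for any $k\ge2$?

To our knowledge, these questions stood as follows.

1. The best lower bound had exponent $2-\Theta(1/\sqrt k)$ [GMPR26, Corollary 1.4]. It rests on the clique-collision bound of Gilani and Zhou [GZ26].
2. Optimality would follow from [GMPR26, Conjecture 1.5], which says that $k$-Graph Collision requires $\Omega(N^{1-1/(k+1)})$ queries on some $N$-vertex graphs. Cornelissen et al. [CGK+26] refuted the case $k=2$ with an $\widetilde O(N^{11/17})$-query algorithm. That algorithm needs the graph to be known, and its extension in [CGL+26] needs a known supergraph with few marked edges. Neither is given in the cut problem.

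### 1.1 Our results

We write $\mathsf Q$ for bounded-error quantum query complexity. The problems $\mathsf{MaxCut}_{k,n}$ and $\mathsf{GC}^G_k$ are defined in Section 2.

**Theorem 1.1.** *For every constant $k\ge3$, there are $k$-partite $N$-vertex graphs $G$ with $\mathsf Q(\mathsf{GC}^G_k)\ge N^{1-\frac3{k+5}-o(1)}$. Consequently,*
$$\mathsf Q(\mathsf{MaxCut}_{k,n})\ge n^{2-\frac{3}{k+5}-o(1)}.$$

The lower-bound exponents for $\mathsf{MaxCut}_{k,n}$ compare as follows.

| $k$ | 3 | 4 | 5 | 10 | large |
|---|---|---|---|---|---|
| [GMPR26, GZ26] | $14/9$ | $19/12$ | $8/5$ | $42/25$ | $2-\Theta(1/\sqrt k)$ |
| Theorem 1.1 | $13/8$ | $5/3$ | $17/10$ | $9/5$ | $2-\Theta(1/k)$ |

The distance of the optimal exponent from $2$ is therefore determined within a factor of three. Our second theorem answers the second question negatively.

**Theorem 1.2.** *Let $k\ge2$ be constant and $\varepsilon_k=\frac1{24}(3k+1)^{-k}$. Then*
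$$\mathsf Q(\mathsf{MaxCut}_{k,n})=\widetilde O\Big(n^{2-\frac1{k+1-\varepsilon_k}}\Big),$$
*and $\mathsf Q(\mathsf{GC}^G_k)=\widetilde O\big(N^{1-\frac1{k+1-\varepsilon_k}}\big)$ for every $N$-vertex graph $G$.*

The saving is polynomial but small, and we have not optimized it. The exact exponent remains open for every $k\ge2$. For $k=2$ we do not improve the $\Omega(n^{3/2})$ lower bound.

**Corollary 1.3.** *For every constant $k\ge3$, detecting $K_{k+1}$ in an $n$-vertex graph requires $n^{3/2-3/(k+5)-o(1)}$ quantum queries.*

For $K_4$ the exponent is $9/8$, compared with $13/12$ in [CGZ26].

### 1.2 Our techniques

**Lower bound.** We compare an algorithm's state on a random clique-free marking with its state after a clique is planted. The planted state is approximated by a signed combination of states on negative inputs. This plan follows the triangle lower bound of Cornelissen, Gilani, and Zhou [CGZ26], whose four-input map is the first-order case of our expansion. Related comparisons of states appear in [AKV26].

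The approximation incurs an error when a query gives the algorithm too much information about a candidate clique. A single query can do this for many candidates at once. We amortize the error by replacing each Fourier set with a closure, defined by minimizing a predimension as in Hrushovski's construction [Hru93]. We show that, for a random slope, adding one vertex enlarges the closure by at most two vertices in expectation.

This reduces the lower bound to finding a graph with many cliques, few of which have a large intersection with any small vertex set. We obtain one by randomly sparsifying a graph of Gowers and Janzer [GJ21].

**Upper bound.** Using random samples, we cover all $k$-cliques by constantly many families of sub-cliques. Each family has bounded degrees and few marked members. This step is inspired by hypergraph containers [BMS15, ST15], but works without knowing the graph.

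If the solution contains a proper sub-clique from one of the families, the scarcity of marked members lets a quantum walk store a larger set at the same cost. Otherwise, the checking step of the walk becomes a bounded-degree graph collision problem. There we adapt the extraction and thresholding method of [CGK+26]. Our version handles an unknown graph and reuses one sample across all checks.

## 2 Preliminaries

Throughout, $k$ is constant and the number of vertices is sufficiently large. The notation $\widetilde O$ hides polylogarithmic factors. We identify a marking with its set of marked vertices.

### 2.1 Functions of interest

For an $n$-vertex graph given by adjacency queries, $\mathsf{MaxCut}_{k,n}$ is the largest number of edges leaving a set of $k$ vertices.

For a family $\mathcal F$ of $k$-subsets of $V$, let $f_{\mathcal F}(Y)=1$ if $Y\subseteq V$ contains a member of $\mathcal F$. Otherwise $f_{\mathcal F}(Y)=0$, and we call $Y$ *free*. The family is *$k$-partite* if $V=V_1\sqcup\dots\sqcup V_k$ and each member has one vertex in each part. When $\mathcal F$ consists of the $k$-cliques of a known graph $G$, the function $f_{\mathcal F}$ is $\mathsf{GC}^G_k$.

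**Theorem 2.1** ([GMPR26, Theorem 1.3 and the proof of Corollary 1.4]). *If $G$ has $N=2\lfloor n/6\rfloor$ vertices, then $\mathsf Q(\mathsf{MaxCut}_{k,n})=\Omega(N\cdot\mathsf Q(\mathsf{GC}^G_k))$.*

**Theorem 2.2** ([GJ21]). *For fixed $1\le\ell<k$, there are $N$-vertex graphs with $N^{\ell-o(1)}$ copies of $K_k$ in which each $K_\ell$ lies in at most one $K_k$.*

These graphs may be taken $k$-partite: color the vertices randomly with $k$ colors and delete monochromatic edges.

### 2.2 Quantum query complexity

The states of an algorithm on input $Y$ satisfy
$$\psi_{t+1}(Y)=U_{t+1}O_Y\psi_t(Y),\qquad O_Y=I-2\sum_{v\in Y}P_v.$$
Here the $P_v$ are mutually orthogonal projectors, and $\psi_0$ and the unitaries $U_t$ do not depend on $Y$.

We use the composition bound $\mathsf Q(\mathsf{OR}_N\circ f)=\Omega(\sqrt N\,\mathsf Q(f))$ [LMR+11] and amplitude amplification [BHMT02]. By repeated search, the ones in an $L$-bit string of weight at most $m$, where $m\ge1$, can be listed with $\widetilde O(\sqrt{Lm})$ queries and inverse-polynomial error.

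### 2.3 Quantum walks on Johnson graphs

**Theorem 2.3** ([MNRS11, Theorem 6], for Johnson graphs). *Let $|\pi\rangle$ be the uniform superposition of the states $|R\rangle|\mathrm{data}(R)\rangle$, over the $m$-subsets $R$ of a set of size at least $2m$. Suppose exchanging one element costs $U$. On the span of these states, reflection about $|\pi\rangle$ can be implemented with inverse-polynomial error at cost $\widetilde O(\sqrt m\,U)$.*

Suppose a procedure of cost $C$ preserves this span and, when run on $|\pi\rangle$, finds a verified solution with probability at least $\delta$. Given one copy of $|\pi\rangle$, amplitude amplification then finds a solution with constant probability at cost
$$\widetilde O\big((\sqrt m\,U+C)/\sqrt\delta\big).\tag{1}$$
The amplified procedure can be run coherently, so it can be nested [JKM13].

## 3 Lower bounds via graph collision

This section proves Theorem 1.1 from two lemmas: a criterion for hardness, and a graph that meets it.

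**Lemma 3.1.** *Fix $1\le a<k$ and $\ell=a+1$. Let $\mathcal F$ be a $k$-partite family on $N$ vertices, and put $e(C)=\sum_{c\in\mathcal F}\binom{|c\cap C|}{\ell}$. Let $0<p<1$, $\tau\ge1$ and $N^{\Omega(1)}\le r\le pN$. Suppose that:*

1. *$e(C)\le\tau|C|/2$ whenever $|C|\le8r$.*
2. *$kp+\Sigma/|\mathcal F|\le1/2$, where $\Sigma$ is the sum of $p^{|c'\setminus c|}$ over ordered pairs of distinct intersecting $c,c'\in\mathcal F$.*
3. *$\tau r(N/r)^a=o(p|\mathcal F|)$.*

*Then $\mathsf Q(f_{\mathcal F})=\Omega\big(\min\{r/\sqrt p,\ \sqrt{p^a|\mathcal F|/\tau}\}\big)$.*

**Lemma 3.2.** *Let $k\ge3$, $a=\lfloor k/2\rfloor$ and $b=k-1-a$. Define $s,r,p,D$ by*
$$N=s^{1+\frac2a+\frac1b},\qquad r=s^{1+\frac1a},\qquad p=\frac{s^{-1/b}}{\log N},\qquad D=(N/r)^a=s^{1+\frac ab}.$$
*There is a $k$-partite $N$-vertex graph whose family $\mathcal F$ of $k$-cliques has $|\mathcal F|\ge DN^{1-o(1)}$ and satisfies conditions 1 and 2 with $\tau=\widetilde O(1)$.*

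*Proof of Theorem 1.1.* Take the graph from Lemma 3.2. Since $r/(pN)=s^{-1/a}\log N$, both $r\le pN$ and condition 3 hold. Also $r^2/p\ge Ns$ and $p^a|\mathcal F|/\tau\ge N^{1-o(1)}s$. Lemma 3.1 gives $\mathsf Q(\mathsf{GC}^G_k)\ge N^{1/2-o(1)}\sqrt s$.

We have $2/a+1/b\le6/(k-1)$. This is an equality for odd $k$, and for even $k$ it is equivalent to $k\ge4$. Hence $s\ge N^{(k-1)/(k+5)}$, which proves the first claim. Theorem 2.1 gives the second. ∎

*Proof of Corollary 1.3.* We use the reduction of [BI16]. Add $N$ pairwise nonadjacent vertices to the $k$-partite graph $G$, and let their neighborhoods encode $N$ markings. Detecting $K_{k+1}$ in the result computes $\mathsf{OR}_N\circ\mathsf{GC}^G_k$. Now apply the composition bound. ∎

### 3.1 Proof of Lemma 3.1

Consider a bounded-error algorithm with $T\le r/(12k\sqrt p)$ queries. We show that $T=\Omega(\sqrt{p^a|\mathcal F|/\tau})$.

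Let $\mu$ be the distribution on free sets with $\mu(Z)\propto p^{|Z|}$. Subsets of free sets are free, so $\Pr_\mu[B\subseteq Z]\le p^{|B|}$ for every $B$. For any set $Z$, expand the state on the cube of subsets of $Z$:
$$\psi_t(Y)=\sum_{W\subseteq Z}\widehat\psi^Z_t(W)\chi_W(Y)\quad(Y\subseteq Z),\qquad\chi_W(Y)=(-1)^{|W\cap Y|}.$$
Parseval's identity gives $\sum_W\|\widehat\psi_t^Z(W)\|^2=1$.

**Claim 3.3.** *For $t\le T$, we have $\mathbb E_{Z\sim\mu}\sum_{|W|>r}\|\widehat\psi^Z_t(W)\|^2\le k4^{-r/k}=N^{-\omega(1)}$.*

*Proof.* Put $j=\lceil r/k\rceil$. A set larger than $r$ has at least $j$ vertices in some part, so fix a part $V_i$. Draw $Z\sim\mu$ and a uniform $Y\subseteq Z$, and condition on $Z\setminus V_i$ and $Y\setminus V_i$. Vertices of $V_i$ that would complete a member of $\mathcal F$ in $Z$ are absent. The others lie in $Y$ independently with probability $p'=p/(2+2p)$.

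We apply the recording argument of [Zha19, HM23] to these independent bits. Expand $\psi_t$ in their orthonormal product basis, and let $u_{t,h}$ be the $L^2$ norm of the part of degree at least $h$. On the range of $P_v$, a query acts only on the factor for $v$, with off-diagonal entries of modulus at most $2\sqrt{p'(1-p')}\le2\sqrt p$. Thus $u_{t+1,h}\le u_{t,h}+2\sqrt p\,u_{t,h-1}$, and
$$u_{t,j}\le\binom tj(2\sqrt p)^j\le2^{-j}.$$

Now fix $Z$ and regard the part of degree below $j$ as a function of $Y\subseteq Z$. It has no Fourier coefficient with $|W\cap V_i|\ge j$. By Parseval, the expected weight of $\psi_t$ on these coefficients is at most $4^{-j}$. Summing over $i$ proves the claim. ∎

**The closure.** Draw $\theta$ uniformly from $[\tau,2\tau]$. It is almost surely irrational. Put
$$\delta(C)=\theta|C|-e(C).$$
This function is submodular, because $e$ is a sum of indicators $\mathbf 1[L\subseteq C]$.

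For $|W|\le2r$, let $\mathrm{cl}(W)$ minimize $\delta(C)$ over $C\supseteq W$ with $|C|\le8r$. Define the members *exposed* by $W$ as
$$\mathcal E(W)=\{c\in\mathcal F:|c\cap\mathrm{cl}(W)|\ge\ell\}.$$
For $|W|>2r$, put $\mathcal E(W)=\mathcal F$.

**Claim 3.4.** *If $|W|\le r$, then $|\mathcal E(W)|\le\tau|W|$, and for every vertex $v$,*
$$\mathbb E_\theta\,\big|\mathcal E(W)\,\triangle\,\mathcal E(W\triangle\{v\})\big|\le4\tau.$$

*Proof.* By condition 1, any minimizer $C$ for a set $W$ of size at most $2r$ satisfies $\theta|C|/2\le\delta(C)\le\theta|W|$. So $|C|\le2|W|$ and $|\mathcal E(W)|\le e(C)\le\tau|W|$.

For the second assertion it suffices to consider $W'=W\cup\{v\}$. Let $C,C'$ be minimizers for $W,W'$. Then $C\cap C'$ is feasible for $W$, and $C\cup C'$ is feasible for $W'$. Submodularity forces $\delta(C\cap C')=\delta(C)$. Since $\theta$ is irrational, $|C\cap C'|=|C|$, so $C\subseteq C'$.

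Let $F(\theta)=\delta(C')-\delta(C)$. We have $0\le F(\theta)\le\theta$, because $C'$ is feasible for $W$ and $C\cup\{v\}$ is feasible for $W'$. Each of the two minimum values is a minimum of finitely many affine functions of $\theta$. Hence $F$ is continuous and piecewise linear, with slope $|C'|-|C|$. Therefore
$$\mathbb E_\theta\big[|C'|-|C|\big]=\frac{F(2\tau)-F(\tau)}\tau\le2.$$
The number of newly exposed members is at most $e(C')-e(C)$. Since $F\ge0$, this is at most $2\tau(|C'|-|C|)$. ∎

**Planting.** Independently of $\theta$, draw $X\sim\mu$ and a uniform $c\in\mathcal F$. Call $(c,X)$ *admissible* if $X\cap c=\emptyset$ and $X\cup J$ is free for every $J\subsetneq c$.

If the pair is not admissible, then $X$ meets $c$, or $X$ contains $c'\setminus c$ for some $c'\neq c$ that meets $c$. By condition 2, the pair is admissible with probability at least $1/2$.

Let $Y$ be a uniform subset of $X$. For a random vector $\xi$, write
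$$\|\xi\|_*^2=\mathbb E_{\theta,c,X,Y}\big[\mathbf 1_{\rm admissible}\,\|\xi\|^2\big].$$
The input $Y$ is negative and $Y\cup c$ is positive, so correctness implies
$$\|\psi_T(Y\cup c)-\psi_T(Y)\|_*=\Omega(1).\tag2$$

For an admissible pair and $J\subsetneq c$, we have $\mu(X)=p^{-|J|}\mu(X\cup J)$. Moreover, $c$ and $X\cup J$ determine $J$. Thus, for $j\le a$ and any nonnegative function $\Phi$,
$$\mathbb E_{c,X}\,\mathbf 1_{\rm admissible}\sum_{\substack{J\subseteq c,\ |J|=j\\ S\subseteq X}}\Phi(c,X\cup J,S\cup J)\le\frac{p^{-j}}{|\mathcal F|}\,\mathbb E_{Z\sim\mu}\sum_{W\subseteq Z}\ \sum_{c:\,|c\cap W|=j}\Phi(c,Z,W).\tag3$$

**The approximating state.** Fix an admissible pair. For $J\subseteq c$ and $S\subseteq X$, define
$$\Delta_t(J,S)=\mathbb E_Y\,\chi_S(Y)\sum_{I\subseteq J}(-1)^{|J\setminus I|}\psi_t(Y\cup I)=(-2)^{|J|}\,\widehat\psi_t^{X\cup J}(S\cup J).$$
By inclusion–exclusion, $\psi_t(Y\cup c)=\sum_{J,S}\Delta_t(J,S)\chi_S(Y)$. We discard the terms that expose $c$. With $g(W)=\mathbf 1[c\notin\mathcal E(W)]$, let
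$$\phi_t(Y)=\sum_{J,S}g(S\cup J)\,\Delta_t(J,S)\,\chi_S(Y).$$
Only terms with $|J|\le a$ remain. Also $\phi_0=\psi_0$, since $\mathcal E(\emptyset)=\emptyset$.

**It is close to the planted state.** A query replaces $P_v\Delta_t(J,S)$ by

- $P_v\Delta_t(J,S\triangle\{v\})$ if $v\in X$;
- $-P_v\Delta_t(J,S)-2P_v\Delta_t(J\setminus\{v\},S)$ if $v\in J$.

All other components are unchanged. Let $\eta_t(Y)=U_{t+1}^{-1}\phi_{t+1}(Y)-O_{Y\cup c}\,\phi_t(Y)$. The only nonzero components of its Fourier coefficients are
$$P_v\widehat\eta_t(S)=\sum_J\big[g(S\cup J)-g((S\triangle\{v\})\cup J)\big]P_v\Delta_t(J,S\triangle\{v\})\qquad(v\in X),$$
$$P_v\widehat\eta_t(S)=2\sum_{J\not\ni v}\big[g(S\cup J)-g(S\cup J\cup\{v\})\big]P_v\Delta_t(J,S)\qquad(v\in c).$$
Both brackets vanish when $|J|>a$. Parseval, Cauchy–Schwarz over $J$, and (3) give
$$\|\eta_t\|_*^2\le\frac{O(1)}{p^a|\mathcal F|}\,\mathbb E_{Z}\sum_{W,v}\|P_v\widehat\psi^Z_t(W)\|^2\;\mathbb E_\theta\big|\mathcal E(W)\triangle\mathcal E(W\triangle\{v\})\big|=O\Big(\frac\tau{p^a|\mathcal F|}\Big).$$
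The last step uses Claim 3.4 for $|W|\le r$ and Claim 3.3 for $|W|>r$. By unitarity and the triangle inequality,
$$\|\psi_T(Y\cup c)-\phi_T(Y)\|_*=O\Big(T\sqrt{\tau/(p^a|\mathcal F|)}\Big).\tag4$$

**It is close to the negative state.** We have $\psi_T(Y)=\sum_S\Delta_T(\emptyset,S)\chi_S(Y)$. So $\phi_T-\psi_T$ involves only terms with $J=\emptyset$ and $c\in\mathcal E(S)$, and terms with $1\le|J|\le a$. Let $m_j(W)$ count the members of $\mathcal F$ with at least $j$ vertices in $W$. By (3),
$$\|\phi_T(Y)-\psi_T(Y)\|_*^2\le\frac{O(1)}{|\mathcal F|}\,\mathbb E_{\theta,Z}\sum_W\|\widehat\psi_T^Z(W)\|^2\Big(|\mathcal E(W)|+\sum_{j=1}^ap^{-j}m_j(W)\Big).$$

Suppose $|W|\le r$, and add to $W$ a uniformly random set of $\lceil r\rceil$ vertices. Each member counted by $m_j(W)$ has at least $\ell$ vertices in the enlarged set with probability $\Omega((r/N)^{\ell-j})$. Condition 1 therefore gives $m_j(W)=O(\tau r(N/r)^{\ell-j})$.

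Since $r\le pN$, condition 3 yields $p^{-j}m_j(W)=o(|\mathcal F|)$. Likewise $|\mathcal E(W)|\le\tau r=o(|\mathcal F|)$. Claim 3.3 handles larger $W$, so $\|\phi_T(Y)-\psi_T(Y)\|_*=o(1)$. Together with (2) and (4), this proves the lemma. ∎

### 3.2 Proof of Lemma 3.2

Let $\ell=a+1$. Take a $k$-partite graph from Theorem 2.2, and let $\mathcal F_0$ be its family of $k$-cliques. A member of $\mathcal F_0$ is determined by any $\ell$ of its vertices. Keep each edge independently with probability
$$q=r^{-1/(2b+1)},$$
and let $\mathcal F$ be the family of surviving cliques.

We have $1\le b\le a\le b+1$ and $\binom k2=a(2b+1)$. Hence
$$q^{\binom k2}=r^{-a},\qquad q^{k-1}\ge1/r,\qquad D\le N^2q^5.\tag5$$
For the last inequality, $a+1\le2b+1$ gives $q\ge s^{-1/a}$, so $N^2q^5\ge s^{2+2/b-1/a}\ge s^{2+1/b}\ge D$.

For $1\le j\le a$, put $w_j=N^{\ell-j}q^{\binom k2-\binom j2}$. This bounds the expected number of members of $\mathcal F$ containing a given $j$-clique, conditioned on that clique surviving. We have $w_1=D$ and $w_{j+1}/w_j=1/(Nq^j)\le r/N\le p$. By (5), $w_j\le1$ for $j\ge3$.

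**The number of cliques and condition 2.** Distinct cliques share at most $a$ vertices, and $w_jp^{k-j}\le Dp^{k-1}=o(1)$. So $\mathbb E\Sigma=o(\mathbb E|\mathcal F|)$.

The variable $|\mathcal F|-4\Sigma$ is at most $|\mathcal F_0|$ and has mean $(1-o(1))r^{-a}|\mathcal F_0|$. With probability at least $r^{-a}/3$, it is therefore at least $r^{-a}|\mathcal F_0|/2$. On this event $|\mathcal F|\ge DN^{1-o(1)}$ and condition 2 holds. It remains to show that condition 1 fails with probability $N^{-\omega(1)}$.

**A covering principle.** We use the disjointness bound of Erdős and Tetali [ET90]. Let $E$ be a set of pairs, and let $\mathcal B\subseteq\mathcal F_0$ have no member with all its edges in $E$. Define the *weight*
$$w=\sum_{c\in\mathcal B}q^{|\binom c2\setminus E|}.$$
The probability that $t$ members of $\mathcal B\cap\mathcal F$ have pairwise disjoint sets $\binom c2\setminus E$ is at most $w^t/t!$. This is at most $2^{-t}$ for $t\ge6w$.

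Each pair $(\mathcal B,E)$ used below is specified, independently of the random edges, by a list of $O(M)$ vertices for some $M\ge1$. Take $t=\lceil6w+M\log^2N\rceil$ and a union bound, and consider a maximal disjoint collection. With probability $1-N^{-\omega(1)}$, all these pairs satisfy:

> $(\ast)$ There is a set $E'$ of $\widetilde O(w+M)$ pairs such that every member of $\mathcal B\cap\mathcal F$ has an edge in $E'\setminus E$.

We deduce condition 1 in three steps. Each is an induction of constant depth, so the polylogarithmic losses remain polylogarithmic.

**Step 1.** *Any three vertices lie in $\widetilde O(1)$ members of $\mathcal F$.*

We prove this for all sets $A$ of $j\ge3$ vertices, by downward induction on $j$. It is immediate for $j\ge\ell$. Otherwise apply $(\ast)$ to the cliques containing $A$, with $E=\binom A2$ and weight at most $w_j\le1$. Every surviving clique contains one of $\widetilde O(1)$ vertices outside $A$, so the induction hypothesis applies.

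**Step 2.** Put $\Lambda_d=q^{-(d+1)}$ for $d<a$, and $\Lambda_d=r$ for $d\ge a$. This sequence is nondecreasing by (5).

*If $d\ge2$, $v\notin B$ and $|B|=\widetilde O(\Lambda_d)$, then $\widetilde O(|B|)$ members of $\mathcal F$ contain $v$ and at least $d$ vertices of $B$.*

We use downward induction from the vacuous case $d=k$. Let $\mathcal B$ consist of the cliques containing $v$ and exactly $d$ vertices of $B$, and let $E=\{vu:u\in B\}$.

If $d\ge a$, the weight is at most $|B|^ar^{-a}q^{-d}=\widetilde O(|B|)$ by (5). If $d<a$, it is at most
$$|B|^dN^{a-d}r^{-a}q^{-d}=\widetilde O(|B|)\cdot\frac{D}{N^dq^{d^2+d-1}}.$$
The last fraction is at most $1$ for $d=2$, by (5). Passing from $d$ to $d+1<a$ divides it by $Nq^{2d+2}\ge N/r\ge1$. So the weight is $\widetilde O(|B|)$ in all cases.

Take $E'$ from $(\ast)$. By Step 1, only $\widetilde O(|B|)$ surviving cliques contain $v$ and a pair of $E'$ that avoids $v$. Every other clique to be counted has at least $d+1$ vertices in $(B\cup V(E'))\setminus\{v\}$. The induction hypothesis applies to these.

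**Step 3.** *Let $C$ be a vertex set and $E$ a set of pairs, with $M=|C|+|E|=\widetilde O(r)$. For every $h$, there are $\widetilde O(M)$ members of $\mathcal F$ with at least $\ell$ vertices in $C$ and at least $h$ edges in $E$.*

We use downward induction from the vacuous case $h=\binom k2+1$. For $v\in c$, let $d_c(v)$ count the edges of $c$ at $v$ that lie in $E$. Call $v$ a *hub* of $c$ if $d_c(v)\ge2$. Call $c$ *easy* if some hub $v$ has $d_c(v)\ge a$ or $\deg_E(v)\le\Lambda_{d_c(v)}$.

Applying Step 2 to the $E$-neighborhood of each vertex shows that $\mathcal F$ has $\widetilde O(\sum_v\deg_E(v))=\widetilde O(M)$ easy members. Note that a clique with all its edges in $E$ is easy.

Let $\mathcal B$ consist of the non-easy members of $\mathcal F_0$ with at least $\ell$ vertices in $C$ and exactly $h$ edges in $E$. We claim that
$$|\mathcal B|=\widetilde O(Mr^aq^h).\tag6$$

Fix which positions of the clique lie in $C$ and which pairs of positions lie in $E$. There are constantly many such patterns. A hub of degree $d$ has $\deg_E>q^{-(d+1)}$, so there are at most $2Mq^{d+1}$ choices for it. A position in $C$ has at most $M$ choices. The $E$-edges of the clique that touch no hub form a matching, of size at most $a$. We count cliques by choosing $\ell$ of their vertices.

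- If there are at least $\ell$ hubs, choose the $\ell$ of largest degree. Their degrees sum to at least $2h\ell/k\ge h$, giving $O(M^\ell q^h)$ choices.
- If there are exactly $a$ hubs, choose them and one further position in $C$. The sum of $d+1$ over the hubs is at least $h$, giving $O(M^\ell q^h)$ choices.
- If there are fewer than $a$ hubs and the matching is empty, choose all hubs and fill up with positions in $C$. This again gives $O(M^\ell q^h)$ choices.
- Otherwise, choose all hubs and both ends of one matching edge, and fill up with positions in $C$. The edge has at most $M$ choices. This gives $O(M^{a}q^{h-a})=O(M^arq^h)$ choices.

Since $M=\widetilde O(r)$, each case gives (6). By (5), the weight of $(\mathcal B,E)$ is $\widetilde O(M)$. With $E'$ from $(\ast)$, every remaining clique has at least $h+1$ edges in $E\cup E'$. This completes the induction.

Taking $h=0$ and $E=\emptyset$ in Step 3 gives $e(C)=\widetilde O(|C|)$ for all $|C|\le8r$, which is condition 1. ∎

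## 4 Upper bound

This section proves Theorem 1.2 through the following *marked clique problem*. We are given an unknown $k$-partite graph $\Gamma$ on $V=V_1\sqcup\dots\sqcup V_k$, with $|V_i|=n$, and an unknown marking. The task is to find a $k$-clique of marked vertices, if one exists.

An *edge query* tests one pair and costs $1/n$. A *vertex query* returns the mark and the neighborhood of one vertex and costs $1$.

**Lemma 4.1.** *The marked clique problem can be solved with bounded error at cost $\widetilde O(n^{1-1/(k+1-\varepsilon_k)})$.*

*Proof of Theorem 1.2.* For $\mathsf{GC}^G_k$, take $k$ copies of $V(G)$, and join vertices in different copies according to $G$. Edge queries are free, and a vertex query needs one input query.

For $\mathsf{MaxCut}_{k,n}$, begin as in [GMPR26]. Find the $k$ largest degrees $d_1\ge\dots\ge d_k$ with $O(n^{3/2})$ queries by maximum finding [DH96]. The optimum is at least $\sum_id_i-k(k-1)$, so every vertex of an optimal set has degree at least $d_k-k(k-1)$. These degrees therefore lie in a known set of $O(k^2)$ values.

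Enumerate all $k$-tuples $(t_1,\dots,t_k)$ of such values and all graphs $\Pi$ on $[k]$. Put $V_i=[n]\times\{i\}$, and mark $(v,i)$ if $\deg(v)=t_i$. For $i\neq j$, join $(u,i)$ to $(v,j)$ if $u\ne v$ and the adjacency of $u,v$ agrees with that of $i,j$ in $\Pi$.

A marked clique is exactly a $k$-set with these degrees and this induced graph. Its cut has size $\sum_it_i-2|E(\Pi)|$. Constantly many instances thus determine the optimum, and each unit of cost takes $O(n)$ adjacency queries. ∎

We turn to Lemma 4.1. Notation is now independent of Section 3. Put
$$s=n^{1/(k+1-\varepsilon_k)},\quad r=n/s,\quad\lambda=s^{\varepsilon_k},\quad g_j=\lambda^{(3k+1)^j},\quad\alpha_j=g_{j-1}^{k+1}.$$
Then $s^k=\lambda r$ and $g_k=s^{1/24}$. Our target cost is $\widetilde O(r)$.

Every procedure below is stopped at its stated cost and its output is verified, so there are no false positives.

We may assume that there is exactly one marked clique $c$, by isolation [VV86]. For $i=1,\dots,k$ in turn, choose a random integer $0\le t\le\log_2 n+1$ and keep each mark in $V_i$ with probability $2^{-t}$. If a marked clique existed before this step, then with probability $\Omega(1/\log n)$ exactly one vertex of $V_i$ lies in marked cliques afterwards. So $O(\log^kn)$ repetitions suffice.

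### 4.1 Covering the cliques by sparse families

For $J\subseteq[k]$, a *$J$-tuple* consists of one vertex from each $V_i$ with $i\in J$. It is *$I$-marked* if its vertices in positions $I$ are marked, and *marked* if it is $J$-marked. Let $m_I(\mathcal L)$ count the $I$-marked members of a family $\mathcal L$.

A *sample* contains each vertex independently with probability $1/s$. We make a vertex query to each sampled vertex and store the answers, which costs $O(r)$ with high probability. A family is *testable* if membership of a tuple is determined by the stored answers and the adjacencies inside the tuple.

**Lemma 4.2.** *At cost $\widetilde O(r)$ and with probability $1-o(1)$, one obtains $O(1)$ testable families of cliques, one of which contains a subset of $c$. Each family consists of $J$-tuples for some nonempty $J$ and satisfies the following, where $j=|J|$.*

1. *It has $\widetilde O(ns^{j-1}/g_j)$ marked members.*
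2. *Each nonempty vertex set $\beta$ lies in $O(\alpha_js^{j-|\beta|})$ members.*

*Proof.* We first describe a *trimming step*. It takes a testable family $\mathcal L$ of $J$-tuples with $j\ge2$, a set $I\subseteq J$, and a threshold $t\ge1$. It also takes a collection of *eligible* sets $B$: either all nonempty proper subsets of $J$, or those containing a specified position.

Draw $\lceil2k\log_2 n\rceil$ fresh samples. For eligible $B$, a sample *flags* a $B$-tuple $\beta$ if at least $t$ members $\gamma\supseteq\beta$ of $\mathcal L$ are $(I\setminus B)$-marked and have $\gamma\setminus\beta$ inside the sample. Let $\mathcal L_B$ be the family of $B$-tuples flagged by some sample. Let $\mathcal L'$ consist of the members of $\mathcal L$ with no flagged subtuple.

These families are testable, since the marks and neighborhoods of sampled vertices are stored. We claim that, with probability $1-o(1)$, for every eligible $B$:

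- **(T1)** $m_B(\mathcal L_B)=\widetilde O\big(m_{I\cup B}(\mathcal L)/(ts^{j-|B|})\big)$.
- **(T2)** Each $B$-tuple lies in $O(ts^{j-|B|})$ of the $I$-marked members of $\mathcal L'$.

For (T1), each marked $B$-tuple flagged by a sample accounts for $t$ members that are $(I\cup B)$-marked and have their other $j-|B|$ vertices in that sample. Markov's inequality gives the bound.

For (T2), call a tuple *heavy* if a single sample flags it with probability at least $1/2$. With probability $1-o(1)$, all heavy tuples are flagged. So it suffices to bound degrees in the family $\mathcal L''$ of $I$-marked members with no heavy subtuple. This family does not depend on the fresh samples.

Let $K=2^{k+3}$, and let $\deg(\beta)$ count the members of $\mathcal L''$ containing $\beta$. Suppose some tuple of eligible type has $\deg(\beta)\ge2t(Ks)^{j-|\beta|}$, and take an inclusion-maximal one. Then $\deg(\beta\cup L)\le\deg(\beta)(Ks)^{-|L|}$ for every nonempty $L$ disjoint from $\beta$.

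The number of completions of $\beta$ inside one sample has mean $\nu=\deg(\beta)/s^{j-|\beta|}\ge2t$. Grouping pairs of completions by their intersection $L$ bounds its variance by $2^k\nu^2/K=\nu^2/8$. By Chebyshev's inequality, $\beta$ is heavy. This contradicts $\deg(\beta)>0$ and proves (T2).

We now process a family that satisfies property 1. If $j=1$, property 2 is automatic and we output the family. Otherwise write $J=\{i_1,\dots,i_j\}$, $I_h=J\setminus\{i_1,\dots,i_h\}$ and $g=g_{j-1}$.

For $h=1,\dots,j$, trim the current family with $I=I_h$ and $t=g^h$, taking as eligible the sets that contain $i_h$. Before step $h$ we have $m_{I_{h-1}}=\widetilde O(g^{h-1}ns^{j-1})$. This holds initially by property 1, and is maintained by summing (T2) over the vertices of $V_{i_h}$.

Finally, trim with $I=\emptyset$, $t=g^{j+1}$ and all nonempty proper subsets eligible. By (T2), the surviving family satisfies both properties, and we output it.

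By (T1), each flagged family $\mathcal L_B$ created in these steps has $\widetilde O(ns^{|B|-1}/g)$ marked members. Since $g\ge g_{|B|}$, it satisfies property 1, and we process it recursively.

We start with the family of all $k$-cliques of $\Gamma$, which is testable and has one marked member. The recursion has constant size. Every discarded tuple contains a smaller flagged tuple, so some output family contains a subset of $c$. ∎

We will also need the following tail bound.

**Fact 4.3.** *Let $\mathcal A$ be a multiset of subsets of $V$ of size at most $k$, and let $R$ be a uniform subset of size $\rho|V|$. Suppose $\sum_{A\in\mathcal A,\,A\supseteq L}\rho^{|A\setminus L|}\le K$ for every $L$. Then $R$ contains $\widetilde O(K)$ members of $\mathcal A$, except with probability $n^{-\omega(1)}$.*

*Proof.* The $m$-th moment of the count is at most $\sum_{A_1,\dots,A_m}\rho^{|A_1\cup\dots\cup A_m|}$. Summing over each $A_i$ according to its intersection with the earlier sets bounds this by $((km+1)^kK)^m$. Apply Markov's inequality with $m=\lceil\log^2n\rceil$. ∎

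### 4.2 Graph collision with a stored sample

The next proof follows the plan of [CGK+26]: extract small dense pieces, estimate the number of marked neighbors of each vertex, and apply a threshold. Since our graph is unknown, we do this on a random subgraph and transfer the conclusion to the whole graph.

**Lemma 4.4.** *Let $H$ be a $2n$-vertex graph, accessed by edge and vertex queries, with maximum degree at most $D$, where $s\le D\le n$. Suppose exactly one edge has both ends marked. Given the marks on a sample independent of $H$, this edge can be found with probability $\Omega(1)$ at cost $\widetilde O(s^{-1/48}\sqrt{nD})$.*

*Proof.* Put $\eta=s^{-1/24}$, $\xi=\eta^2$ and $d=\lceil2\xi D\rceil\ge s^{11/12}$.

*Sparsifying.* Select each pair of vertices independently with probability $\xi$, and let $H_0$ consist of the selected edges of $H$. With high probability $H_0$ has maximum degree at most $d$. Listing its edges costs $\widetilde O(\sqrt{\xi n^2\cdot nd}/n)=\widetilde O(\xi\sqrt{nD})$.

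*Extracting.* While some set of at most $2d$ vertices spans at least $d^{3/2}$ remaining edges of $H_0$, record it as a *piece* and delete those edges. There are at most $n/\sqrt d$ pieces.

The standard walk [MSS07] finds a marked edge of $H$ inside one piece with $O(d^{2/3})$ vertex queries. So searching all pieces costs $\widetilde O(\sqrt n\,d^{5/12})=\widetilde O(\sqrt{\xi nD})$. From now on, assume that the marked edge lies in no piece.

Let $A$ be the adjacency matrix of what remains of $H_0$. Row $v$ of $A^2$ has entries at most $d$ and sum at most $d^2$. Its $d$ largest entries sum to at most $2d^{3/2}$, since their indices together with the neighbors of $v$ form a set of size at most $2d$. Its other entries are therefore at most $2\sqrt d$. Hence each row has squared norm at most $4d^{5/2}$, and $\operatorname{tr}A^4\le8nd^{5/2}$.

*Estimating.* Obtain $A'$ from $A$ by replacing all eigenvalues of modulus below $\eta^{3/2}d$ with zero. Then $\|A'\|_F^2\le8n\sqrt d/\eta^3$.

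Let $x$ be the indicator vector of the marking. Let $\tilde x$ equal $sx$ on the sample and zero elsewhere. The vector $z=A'\tilde x$ is known to the algorithm, and
$$\mathbb E\|z-Ax\|^2\le\|(A-A')x\|^2+s\|A'\|_F^2=O(\eta^3nd^2),$$
because $sd^{-3/2}\le\eta^6$. By Markov's inequality, we may assume $\|z-Ax\|^2=O(\eta^3nd^2)$.

Call $v$ *low* if $z_v<\eta d$, and *high* otherwise. A marked vertex has $(Ax)_v\le1$, so only $O(\eta n)$ marked vertices are high. Cauchy–Schwarz also gives $\sum_{v\text{ low}}(Ax)_v=O(\eta nd)$.

*Transferring to $H$.* Let $E^*$ be the set of edges of $H$ that lie in no piece and join a marked vertex to a low vertex. We have just shown that $H_0$ contains $O(\eta nd)$ of them.

For fixed $H$ and $x$, the set $E^*$ is determined by the pieces and the set of low vertices. It therefore has at most $2^{\widetilde O(n\sqrt d)}$ possible values. By a Chernoff bound, any fixed set of at least $\eta nD$ edges keeps at least a $\xi/2$ fraction in $H_0$, except with probability $2^{-\Omega(\eta nd)}$. Since $\eta\sqrt d=n^{\Omega(1)}$, a union bound gives $|E^*|=O(\eta nD)$.

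*Searching.* Give each marked vertex $u$ a list. If $u$ is high, the list contains all its neighbors. If $u$ is low, it contains the low neighbors $v$ for which $uv$ lies in no piece. One vertex query determines the list. The lists have total length $O(\eta nD)$, and one end of the marked edge lists the other.

Guess, within factors of two, the length $t$ of that list and the number $m$ of marked vertices with list length in the same dyadic range. Then $mt=O(\eta nD)$. Finding a random such vertex and searching its list costs $\widetilde O(\sqrt{n/m}+\sqrt t)$ and succeeds with probability $\Omega(1/m)$. After amplification the cost is $\widetilde O(\sqrt n+\sqrt{mt})=\widetilde O(\sqrt{\eta nD})$. This dominates the earlier costs. ∎

### 4.3 Proof of Lemma 4.1

We run a search for each family from Lemma 4.2. Consider a family $\mathcal L$ of $J$-tuples that contains the corresponding subtuple $c_J$ of $c$. Write $j=|J|$ and $\alpha=\alpha_j$.

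Both cases below use a walk on sets $R\subseteq V$ of size $\lceil r\rceil$, whose data are the answers to all vertex queries in $R$. Its setup cost is $O(r)$ and its update cost is $O(1)$.

**Case $j=k$.** Define a graph $H_R$ between $V_{k-1}$ and $V_k$. Join $u$ and $v$ if some $k-2$ marked vertices of $R$ extend them to a member of $\mathcal L$. Since $\mathcal L$ is testable, an edge or vertex query to $H_R$ needs only the stored data and the same kind of query to $\Gamma$.

For a fixed vertex $u$, apply Fact 4.3 to the first $k-2$ coordinates of the members containing $u$. Property 2 allows $K=O(\alpha s)$. Thus $H_R$ has maximum degree at most $D=\widetilde O(\alpha s)$ for all but an $n^{-\omega(1)}$ fraction of sets $R$.

An $\Omega(s^{-(k-2)})$ fraction of sets $R$ contain the first $k-2$ vertices of $c$. For these, $H_R$ has exactly one marked edge.

Draw one further sample before starting the walk, and use Lemma 4.4 with this sample as the checking procedure. By averaging, with constant probability over the sample, the check succeeds on a uniform $R$ with probability $\Omega(s^{-(k-2)})$. Since $\alpha\lambda\le g_k=s^{1/24}$, the cost in (1) is
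$$\widetilde O\Big(s^{(k-2)/2}\big(\sqrt r+s^{-1/48}\sqrt{\alpha ns}\big)\Big)=\widetilde O\Big(\sqrt{s^kr/\lambda}\Big)=\widetilde O(r).$$

**Case $j<k$.** We use a second walk, on sets $Q\subseteq V$ of size $\lceil\lambda r\rceil$. Its data are $\Gamma[Q]$ and the list of marked members of $\mathcal L$ inside $Q$. We do not store the marks of all vertices of $Q$.

*Setup.* Reading $\Gamma[Q]$ costs $O(\lambda^2r^2/n)=O(r)$ and identifies the members of $\mathcal L$ inside $Q$. By Lemma 4.2, their expected number is $O(\alpha\lambda^jr)$, and the expected number of marked ones is $\widetilde O(\lambda^jr/g_j)$.

By Markov's inequality, both bounds hold up to a logarithmic factor for a $1-o(1)$ fraction of sets $Q$. We list the marked members coherently and uncompute the workspace. This prepares the walk state to within distance $o(1)$ at cost
$$\widetilde O\big(\lambda^jr\sqrt{\alpha/g_j}\big)=\widetilde O\big(\lambda^jr\,g_{j-1}^{-k}\big)=\widetilde O(r).$$
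The setup is performed only once, so this error is harmless.

*Update.* Call $Q$ *good* if every vertex $v\in V$ lies in at most $\Delta$ members of $\mathcal L$ inside $Q\cup\{v\}$. By property 2 and Fact 4.3, we can take $\Delta=\widetilde O(\alpha\lambda^k)$ so that all but an $n^{-\omega(1)}$ fraction of sets are good.

To exchange a vertex, we query the affected pairs and the marks on the affected members. For good $Q$ this costs $O(\Delta)$. We cap every update at this cost, and first analyze the algorithm as if all updates were exact.

*Search.* The data of $Q$ and $R$ tell us, at no cost, whether a stored marked member extends to a $k$-clique through marked vertices of $R$. By uniqueness, this happens exactly when $c_J\subseteq Q$ and $c\setminus c_J\subseteq R$.

When $c_J\subseteq Q$, amplification over $R$ finds $c$ with constant probability at cost $\widetilde O(\sqrt{s^{k-j}r})$. A uniform $Q$ contains $c_J$ with probability $\Omega((\lambda/s)^j)$. We amplify once more, reflecting about the product of the two walk states. Since $\sqrt\lambda\,\Delta=\widetilde O(g_k)$ and $g_k\le\sqrt{s^{k-j}}$, the total cost is
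$$\widetilde O\Big((s/\lambda)^{j/2}\big(\sqrt{\lambda r}\,\Delta+\sqrt{s^{k-j}r}\big)\Big)=\widetilde O\Big(\sqrt{s^kr/\lambda^j}\Big)=\widetilde O(r).$$

*The cap.* Consider the run with exact setup and updates, and identify each set with the state holding it and its data. The initial state, the walk steps and the success condition are all invariant under permutations of $V$ that fix $c$ pointwise.

Hence, whenever a walk step is applied, the set being updated is uniform conditioned on its intersection with $c$. Each such intersection has probability $n^{-O(1)}$ under the uniform distribution. So the set is good except with probability $n^{-\omega(1)}$. There are polynomially many steps, so the cap changes the final state by $n^{-\omega(1)}$.

In both cases we find $c$ with constant probability at cost $\widetilde O(r)$. ∎
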